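\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,textcomp}
\usepackage[left=2.5cm,top=3cm,right=2.5cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{openproblem}{Open Problem}

\newcommand{\cent}{\text{\textcent}}
\newcommand{\dollar}{\$}
\newcommand{\Sneq}{\mathrm{S}^{\neq}}
\newcommand{\Seq}{\mathrm{S}^{=}}
\newcommand{\NQL}{\mathrm{NQL}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\tp}{\mathtt{T}}
\DeclareMathOperator{\tr}{tr}

\title{A direct proof that nondeterministic quantum finite automata recognize the exclusive stochastic languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

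\begin{abstract}
Yakary{\i}lmaz and Say showed that nondeterministic quantum finite automata recognize exactly the exclusive stochastic languages. We give a short, self-contained proof. Its main step is to simulate the amplitudes of the quantum machine instead of their squares: the accepting amplitudes on a string are the coefficients of a polynomial, and a probabilistic automaton evaluates this polynomial at one fixed generic point. The proof uses no density matrices, tensor products, changes of cutpoint, or earlier simulation theorems. It also shows that each model simulates the other with only a linear increase in the number of states.
\end{abstract}

\section{Introduction}

A machine that accepts at random can be viewed as a nondeterministic one, by letting its language consist of the strings whose acceptance probability is not zero. Probabilistic finite automata (PFA's) recognize only regular languages in this way, since the probabilities of different paths cannot cancel. Amplitudes can cancel, and this gives quantum finite automata (QFA's) more power.

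Bertoni and Carpentieri \cite{BC01} found a nonregular language that is recognized nondeterministically by a Moore-Crutchfield QFA \cite{MC00}. Nakanishi et al.\ \cite{NIHK02} showed that nondeterministic Kondacs-Watrous QFA's (KWQFA's) \cite{KW97} recognize all regular languages as well. Yakary{\i}lmaz and Say \cite{YS10} then identified the class $\NQL$ of languages recognized by these machines: it is the class $\Sneq$ of exclusive stochastic languages \cite{Pa71}.

To simulate a PFA, the proof in \cite{YS10} fixes the cutpoint at $\frac12$, adds states that subtract the cutpoint, and pads each transition matrix to a unitary one by an iterative orthogonalization procedure. To simulate a KWQFA, it invokes two theorems. The first \cite{LQ08,YS09} linearizes the acceptance probability, which is quadratic in the amplitudes and is accumulated over all steps, on a space of quadratic dimension. The second, due to Turakainen \cite{Tu69}, converts the resulting generalized automaton to a PFA. Density matrices give a cleaner form of the first theorem \cite{YS11,Li12}, and Chen and Wu \cite{CW26a} recently gave a short proof of the second. These works yield the simplest earlier proof that we know of, which still follows the same route.

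In this paper, we remove the linearization altogether. Nondeterministic acceptance only asks whether some accepting amplitude is nonzero, and the amplitudes evolve linearly already. One extra coordinate suffices to test all of them at once (Lemma \ref{lemma:quantum-to-classical}). The idea of replacing a sum of squared amplitudes by a generic linear combination was used by de Wolf \cite{dW03} in query complexity. A finite automaton cannot store independent coefficients for the unboundedly many amplitudes that occur here, so we use the powers of a single number, which Horner's rule generates during the computation.

The two remaining steps are streamlined versions of known ideas, and each comes down to one explicit matrix. Lemma \ref{lemma:signs} combines Turakainen's perturbation of the uniform matrix \cite{Tu69,Tu75} with the standard splitting of a state into a positive and a negative copy (see \cite{SS78}); a variant with fewer states is in \cite{CW26a}. Lemma \ref{lemma:classical-to-quantum} keeps the plan of \cite{YS09,YS10}, in which amplitudes imitate probabilities, but replaces the padding procedure by the argument behind Halmos's unitary dilation \cite{Ha50}. All three lemmas are proved in full.

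Section \ref{section:preliminaries} gives the definitions. Section \ref{section:main} contains the proof, followed by its extension to more general QFA's and its consequences for the number of states. Section \ref{section:conclusion} concludes.

\section{Preliminaries} \label{section:preliminaries}

\subsection{Automata}

Let $\Sigma$ be a finite input alphabet, and let $\Gamma=\Sigma\cup\{\cent,\dollar\}$, where $\cent,\dollar\notin\Sigma$ are end-markers. For an input $w\in\Sigma^*$, we always write the tape as $\cent w\dollar=\sigma_1\cdots\sigma_m$, so that $m=|w|+2$. For square matrices $\{X_\sigma\}_{\sigma\in\Gamma}$, we put
\[ X[w]=X_{\sigma_m}\cdots X_{\sigma_1}. \]
State vectors are columns in both models, $v(i)$ is the $i$th entry of $v$, and $e_1=(1,0,\ldots,0)^{\tp}$.

\begin{definition}
A \emph{PFA} $\PP$ with states $1,\ldots,n$ consists of a real column-stochastic $n\times n$ matrix $A_\sigma$ for each $\sigma\in\Gamma$, and a set $F$ of accepting states. It starts in state $1$, and accepts $w$ with probability
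\[ f_{\PP}(w)=\sum_{i\in F}(A[w]e_1)(i). \]
\end{definition}

\begin{definition} \label{definition:kwqfa}
A \emph{KWQFA} $\MM$ with states $1,\ldots,n$ consists of a complex unitary $n\times n$ matrix $U_\sigma$ for each $\sigma\in\Gamma$, and a partition of the states into accepting, rejecting, and non-halting ones. Let $Q_{acc}$ be the set of accepting states, and let $N$ be the diagonal projection onto the non-halting states. On input $w$, the unnormalized state vectors before and after the $k$th measurement are
\[ \psi_k=U_{\sigma_k}u_{k-1} \quad\text{and}\quad u_k=N\psi_k, \qquad\text{where } u_0=e_1, \]
and the acceptance probability is
\[ f_{\MM}(w)=\sum_{k=1}^{m}\sum_{j\in Q_{acc}}|\psi_k(j)|^2. \]
\end{definition}

\subsection{Languages}

For an automaton $\mathcal{A}$, let $\LL(\mathcal{A},\neq\lambda)=\{w\in\Sigma^*\mid f_{\mathcal{A}}(w)\neq\lambda\}$. The languages $\LL(\mathcal{A},=\lambda)$ and $\LL(\mathcal{A},>\lambda)$ are defined in the same way.

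\begin{definition}
The class $\Sneq$ of \emph{exclusive stochastic languages} consists of the languages $\LL(\PP,\neq\lambda)$, where $\PP$ is a PFA and $\lambda\in[0,1]$. Their complements form the class $\Seq$.
\end{definition}

\begin{definition}
The class $\NQL$ consists of the languages $\LL(\MM,>0)$, where $\MM$ is a KWQFA.
\end{definition}

\section{Languages Recognized with Cutpoint 0} \label{section:main}

We first show that a PFA can test whether an entry of a product of real matrices is zero.

\begin{lemma} \label{lemma:signs}
For any real $r\times r$ matrices $\{B_\sigma\}_{\sigma\in\Gamma}$, there is a PFA $\PP$ with $2r$ states such that
\[ \LL\bigl(\PP,\neq\tfrac{1}{2r}\bigr)=\{w\mid (B[w]e_1)(r)\neq0\}. \]
\end{lemma}

\begin{proof}
Multiplying the $B_\sigma$ by a positive constant does not change the right-hand side, so we may assume that their entries lie in $[-1,1]$. The states of $\PP$ are the pairs $(i,s)$ with $1\le i\le r$ and $s=\pm1$. The start state is $(1,+1)$, and the only accepting state is $(r,+1)$. On reading $\sigma$, the machine moves from $(i,s)$ to $(j,s')$ with probability
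\[ \frac{1+ss'B_\sigma(j,i)}{2r}. \]
These numbers are nonnegative, and their sum over all $(j,s')$ is $1$.

For a distribution $\pi$ on the states, let $x(i)=\pi(i,+1)-\pi(i,-1)$. Reading $\sigma$ changes $\pi$ to
\begin{equation} \label{equation:step}
\pi'(j,s')=\frac{1+s'(B_\sigma x)(j)}{2r},
\end{equation}
and hence changes $x$ to $B_\sigma x/r$. Initially $x=e_1$. Using this rule for the first $m-1$ symbols and (\ref{equation:step}) for the last one, we get
\[ f_{\PP}(w)=\frac{1}{2r}+\frac{(B[w]e_1)(r)}{2r^m}. \qedhere \]
\end{proof}

\subsection{The equality of NQL and $\Sneq$} \label{subsection:equality}

\begin{lemma} \label{lemma:classical-to-quantum}
$\Sneq\subseteq\NQL$.
\end{lemma}

\begin{proof}
Let $\PP$ be an $n$-state PFA, and let $\lambda\in[0,1]$. Let $g$ be the row vector with $g(i)=1-\lambda$ for $i\in F$ and $g(i)=-\lambda$ otherwise. The entries of $A[w]e_1$ sum to $1$, so $gA[w]e_1=f_{\PP}(w)-\lambda$. Define the $(n+1)\times n$ matrices
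\[
K_\sigma=\frac{1}{\sqrt n}\begin{pmatrix}A_\sigma\\0\end{pmatrix}\quad(\sigma\neq\dollar),
\qquad
K_{\dollar}=\frac{1}{\sqrt n}\begin{pmatrix}0\\ gA_{\dollar}\end{pmatrix}.
\]
Each column of each $K_\sigma$ has length at most $1/\sqrt n$, so $\|K_\sigma x\|\le\|x\|$ for all $x$, by the Cauchy-Schwarz inequality. Thus $I-K_\sigma^{\tp}K_\sigma$ is positive semidefinite, and equals $C_\sigma^{\tp}C_\sigma$ for some real $n\times n$ matrix $C_\sigma$. This says that the columns of $\left(\begin{smallmatrix}K_\sigma\\ C_\sigma\end{smallmatrix}\right)$ are orthonormal, so they are the first $n$ columns of an orthogonal matrix $U_\sigma$ of order $2n+1$.

Let $\MM$ be the KWQFA with these matrices in which states $1,\ldots,n$ are non-halting, state $n+1$ is accepting, and the others are rejecting. Each symbol $\sigma\neq\dollar$ multiplies the vector of non-halting amplitudes by $A_\sigma/\sqrt n$, and sends nothing to the accepting state. The symbol $\dollar$ then gives that state the amplitude $n^{-m/2}gA[w]e_1$. Therefore
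\[ f_{\MM}(w)=n^{-m}\bigl(f_{\PP}(w)-\lambda\bigr)^2, \]
and $\LL(\MM,>0)=\LL(\PP,\neq\lambda)$.
\end{proof}

\begin{lemma} \label{lemma:quantum-to-classical}
$\NQL\subseteq\Sneq$.
\end{lemma}

\begin{proof}
Let $\MM$ be an $n$-state KWQFA. Split each state into two states of the same kind, which hold the real and imaginary parts of its amplitude. This does not change $f_{\MM}$, so we may assume that $\MM$ has $d=2n$ states and real matrices. For each input $w$, collect the accepting amplitudes in the polynomial
\[ p_w(z)=\sum_{k=1}^{m}\sum_{j\in Q_{acc}}\psi_k(j)\,z^{d(m-k)+j}. \]
The exponents are distinct, since $1\le j\le d$. Hence $f_{\MM}(w)>0$ if and only if $p_w$ is not the zero polynomial. There are countably many inputs, and a nonzero polynomial has finitely many roots, so we can fix a real number $t$ that is not a root of any nonzero $p_w$. Then
\[ \LL(\MM,>0)=\{w\mid p_w(t)\neq0\}. \]

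Let $h$ be the row vector with $h(j)=t^j$ for $j\in Q_{acc}$ and $h(j)=0$ otherwise. Define matrices of order $d+1$ by
\[
B_\sigma=\begin{pmatrix}NU_\sigma&0\\ hU_\sigma&t^d\end{pmatrix},
\qquad\text{so that}\qquad
B_{\sigma_k}\begin{pmatrix}u_{k-1}\\ a\end{pmatrix}=\begin{pmatrix}u_k\\ t^da+h\psi_k\end{pmatrix}
\]
for every real $a$. Starting from $u_0=e_1$ and $a=0$, we see that the last entry of $B[w]e_1$ is $\sum_{k=1}^m t^{d(m-k)}h\psi_k=p_w(t)$. Lemma \ref{lemma:signs} completes the proof.
\end{proof}

The two inclusions give the theorem of Yakary{\i}lmaz and Say \cite{YS10}.

\begin{theorem} \label{theorem:main}
$\Sneq=\NQL$.
\end{theorem}

\subsection{QFA's with general quantum operations} \label{subsection:general}

It is also shown in \cite{YS10} that the class does not grow when the machines are allowed more general operations. For completeness, we derive this from Lemma \ref{lemma:signs}. Here the model itself is defined by density matrices, and we use the standard argument \cite{YS11,Li12,CW26a}.

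A \emph{general QFA} \cite{Hi08,YS11} with $n$ states has, for each $\sigma\in\Gamma$, a map $\rho\mapsto\sum_iE_{\sigma,i}\,\rho\,E_{\sigma,i}^\dagger$, where $\sum_iE_{\sigma,i}^\dagger E_{\sigma,i}=I$. Starting from $\rho_0=e_1e_1^\dagger$, it applies the map of $\sigma_k$ to $\rho_{k-1}$ to obtain $\rho_k$. It accepts with probability $\tr(P\rho_m)$, where $P$ projects onto the accepting states. The QFA with ancilla qubits considered in \cite{YS10} is another form of this model; see \cite{AY21}.

Every KWQFA can be written in this form. Let $R=I-N-P$. Use the single operator $U_{\cent}$ for $\cent$, and the three operators $U_\sigma N$, $P$, $R$ for every other symbol $\sigma$. By induction,
\[ \rho_k=\psi_k\psi_k^\dagger+\sum_{1\le l<k}\bigl(P\psi_l\psi_l^\dagger P+R\psi_l\psi_l^\dagger R\bigr) \qquad (k\ge1), \]
so $\tr(P\rho_m)$ is the acceptance probability of Definition \ref{definition:kwqfa}.

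\begin{theorem} \label{theorem:general}
$\LL(\MM,\neq\lambda)\in\Sneq$ for every general QFA $\MM$ and every $\lambda\in[0,1]$. In particular, general QFA's recognize exactly $\Sneq$ with cutpoint $0$.
\end{theorem}

\begin{proof}
The Hermitian $n\times n$ matrices form a real vector space of dimension $n^2$. Fix a basis that begins with $\rho_0$. In this basis, let $T_\sigma$ be the matrix of the map of $\sigma$, and let $g$ be the row vector of the functional $X\mapsto\tr((P-\lambda I)X)$. Since $\tr\rho_m=1$, we have $gT[w]e_1=f_{\MM}(w)-\lambda$. Apply Lemma \ref{lemma:signs} with $B_\sigma=T_\sigma$ for $\sigma\neq\dollar$, and with every row of $B_{\dollar}$ equal to $gT_{\dollar}$. The second statement follows from the case $\lambda=0$ and Lemma \ref{lemma:classical-to-quantum}.
\end{proof}

We also recover the characterization of negative one-sided error from \cite{YS10}.

\begin{corollary}
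$\Seq$ is the class of languages $\LL(\MM,=1)$, where $\MM$ is a KWQFA.
\end{corollary}

\begin{proof}
These languages are in $\Seq$ by Theorem \ref{theorem:general}. Conversely, the machine of Lemma \ref{lemma:classical-to-quantum} has $u_m=0$, so it always halts. Exchanging its accepting and rejecting states therefore replaces $f_{\MM}$ by $1-f_{\MM}$.
\end{proof}

\subsection{State efficiency of the simulations}

Counting the states in Section \ref{subsection:equality} gives the following quantitative form of Theorem \ref{theorem:main}.

\begin{corollary} \label{corollary:states}
If $L=\LL(\PP,\neq\lambda)$ for an $n$-state PFA $\PP$, then $L=\LL(\MM,>0)$ for a KWQFA $\MM$ with $2n+1$ states. If $L=\LL(\MM,>0)$ for an $n$-state KWQFA $\MM$, then $L=\LL(\PP,\neq\frac{1}{4n+2})$ for a PFA $\PP$ with $4n+2$ states.
\end{corollary}

In the first direction, the construction in \cite{YS10} uses $3n+9$ states when $\lambda=\frac12$. In the second, linearization gives a quadratic bound, and we know of no earlier linear one. The situation is different when both machines use a strict cutpoint that may be positive. Chen and Wu \cite{CW26b} showed that $\lfloor n^2/2\rfloor$ probabilistic states may then be needed, even for an $n$-state Moore-Crutchfield QFA.

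\begin{remark}
The number $t$ in Lemma \ref{lemma:quantum-to-classical} is obtained by counting. If the amplitudes are algebraic, any transcendental $t$ will do. If the transition probabilities must instead stay in the field generated by the real and imaginary parts of the amplitudes, one can use Section \ref{subsection:general}, at the cost of quadratically many states. Lemma \ref{lemma:classical-to-quantum} needs only arithmetic and square roots, by Cholesky factorization and Gram-Schmidt orthogonalization. Thus Theorem \ref{theorem:main} also holds when all data, including the cutpoint, come from a subfield of $\mathbb{R}$ closed under square roots of positive elements, such as the efficiently computable reals considered in \cite{YS10}.
\end{remark}

\section{Concluding Remarks} \label{section:conclusion}

We proved $\Sneq=\NQL$ by two direct simulations. A KWQFA carries the distribution of a PFA in its amplitudes, and a PFA carries the amplitudes of a KWQFA in the differences of its probabilities. Each step loses a positive factor, which does not affect whether the final value is zero. Since no amplitude is squared in the simulation by a PFA, the smallest automata of the two kinds for a language have the same size up to a constant factor.

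We leave two questions about Corollary \ref{corollary:states}.

\begin{openproblem}
Does a linear bound hold for general QFA's with cutpoint $0$?
\end{openproblem}

\begin{openproblem}
For KWQFA's with rational amplitudes, can a linear bound be achieved with rational transition probabilities?
\end{openproblem}

\begin{thebibliography}{99}

\bibitem{AY21}
Andris Ambainis and Abuzer Yakary{\i}lmaz.
Automata and quantum computing.
In {\em Handbook of Automata Theory}, volume 2, pages 1457--1493. EMS Press, 2021.

\bibitem{BC01}
Alberto Bertoni and Marco Carpentieri.
Analogies and differences between quantum and stochastic automata.
{\em Theoretical Computer Science}, 262(1-2):69--81, 2001.

\bibitem{CW26a}
Zeyu Chen and Junde Wu.
The state cost of classical simulation of one-way general quantum finite automata.
arXiv:2604.07058, 2026.

\bibitem{CW26b}
Zeyu Chen and Junde Wu.
On the simulation cost of quantum finite automata.
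arXiv:2605.10682, 2026.

\bibitem{Ha50}
Paul R. Halmos.
Normal dilations and extensions of operators.
{\em Summa Brasiliensis Mathematicae}, 2:125--134, 1950.

\bibitem{Hi08}
Mika Hirvensalo.
Various aspects of finite quantum automata.
In {\em Developments in Language Theory (DLT 2008)}, pages 21--33. Springer, 2008.

\bibitem{KW97}
Attila Kondacs and John Watrous.
On the power of quantum finite state automata.
In {\em Proceedings of FOCS'97}, pages 66--75, 1997.

\bibitem{LQ08}
Lvzhou Li and Daowen Qiu.
Determining the equivalence for one-way quantum finite automata.
{\em Theoretical Computer Science}, 403(1):42--51, 2008.

\bibitem{Li12}
Lvzhou Li, Daowen Qiu, Xiangfu Zou, Lvjun Li, Lihua Wu, and Paulo Mateus.
Characterizations of one-way general quantum finite automata.
{\em Theoretical Computer Science}, 419:73--91, 2012.

\bibitem{MC00}
Cristopher Moore and James P. Crutchfield.
Quantum automata and quantum grammars.
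{\em Theoretical Computer Science}, 237(1-2):275--306, 2000.

\bibitem{NIHK02}
Masaki Nakanishi, Takao Indoh, Kiyoharu Hamaguchi, and Toshinobu Kashiwabara.
On the power of non-deterministic quantum finite automata.
{\em IEICE Transactions on Information and Systems}, E85-D(2):327--332, 2002.

\bibitem{Pa71}
Azaria Paz.
{\em Introduction to Probabilistic Automata}.
Academic Press, 1971.

\bibitem{SS78}
Arto Salomaa and Matti Soittola.
{\em Automata-Theoretic Aspects of Formal Power Series}.
Springer, 1978.

\bibitem{Tu69}
Paavo Turakainen.
Generalized automata and stochastic languages.
{\em Proceedings of the American Mathematical Society}, 21:303--309, 1969.

\bibitem{Tu75}
Paavo Turakainen.
Word-functions of stochastic and pseudo stochastic automata.
{\em Annales Academiae Scientiarum Fennicae, Ser.\ A I}, 1:27--37, 1975.

\bibitem{dW03}
Ronald de Wolf.
Nondeterministic quantum query and communication complexities.
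{\em SIAM Journal on Computing}, 32(3):681--699, 2003.

\bibitem{YS09}
Abuzer Yakary{\i}lmaz and A. C. Cem Say.
Languages recognized with unbounded error by quantum finite automata.
In {\em Proceedings of CSR'09}, volume 5675 of {\em LNCS}, pages 356--367, 2009.

\bibitem{YS10}
Abuzer Yakary{\i}lmaz and A. C. Cem Say.
Languages recognized by nondeterministic quantum finite automata.
{\em Quantum Information and Computation}, 10(9\&10):747--770, 2010. arXiv:0902.2081.

\bibitem{YS11}
Abuzer Yakary{\i}lmaz and A. C. Cem Say.
Unbounded-error quantum computation with small space bounds.
{\em Information and Computation}, 209(6):873--892, 2011.

\end{thebibliography}

\end{document}
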